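\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Boussinesq equations]{A short construction of continuous periodic weak solutions of the Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tao and Zhang on continuous weak solutions of the Boussinesq equations with prescribed kinetic energy and with temperature close to a given stratification. The temperature can be taken equal to that stratification. Each perturbation comes from two scalar potentials, so the new stress is given by a pointwise formula and the energy constraint is preserved exactly. No inverse divergence, Schauder estimate or stationary phase estimate is needed.
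\end{abstract}

\maketitle

\section{Introduction}

Let $T^d=(\R/2\pi\Z)^d$. We study the Boussinesq equations
\begin{equation}\label{B}
\begin{cases}
\partial_t v+\dv(v\otimes v)+\nabla p=\theta e_3,\\
\dv v=0,\\
\partial_t\theta+\dv(v\theta)=h
\end{cases}
\qquad\text{on } T^3\times[0,1],
\end{equation}
for a velocity $v$, a pressure $p$ and a temperature $\theta$, with a given heat source $h$. Here $e_3=(0,0,1)$.

By a \emph{weak solution} we mean a continuous triple $(v,p,\theta)$ satisfying \eqref{B} in the sense of distributions. The fields $v$ and $\theta$ are periodic. The pressure is periodic up to a hydrostatic term $c(t)x_3$, and we call it \emph{periodic} when $c=0$. The construction of Tao and Zhang \cite{TZ} contains the same hydrostatic term, and Remark \ref{r:mean} shows that it cannot be avoided for general data.

Solutions with prescribed energy were first studied for the Euler equations, in connection with Onsager's conjecture. This states that $1/3$ is the critical H\"older exponent for conservation of energy. Conservation above $1/3$ was proved in \cite{CET}. De Lellis and Sz\'ekelyhidi constructed bounded solutions which do not conserve energy \cite{DS09,DS10}, and then continuous solutions on $T^3$ with any smooth positive energy profile \cite{DS13}. Together with Choffrut they extended the latter result to $T^2$ \cite{CDS}. All exponents below $1/3$ were reached in \cite{Is,BDSV}.

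For \eqref{B}, continuous solutions with prescribed energy are due to Tao and Zhang \cite{TZ}. H\"older continuous solutions with any exponent below $1/3$ were constructed in \cite{MNY}; see \cite{CY} for an account of further results. The proofs in \cite{DS13,CDS,TZ} obtain the new stress from an inverse of the divergence and bound it by Schauder and stationary phase estimates. They also need a geometric lemma and a separate estimate of the energy. Our aim is to prove the three theorems of \cite{TZ} by elementary calculus alone.

We write $\|\cdot\|_0$ for the supremum norm, and a bar denotes the spatial mean. Let $\Theta$ be the set of smooth functions on $T^3$ which depend only on $x_3$. Let $\Xi$ be the set of sources $a(t)b(x_3)$ on $T^3\times[0,1]$ with $a\in C^\infty([0,1])$ and $b\in\Theta$. The main theorem concerns the case $h=0$.

\begin{theorem}\label{t:1}
Let $e:[0,1]\to(0,\infty)$ be smooth and let $\theta_0\in\Theta$. Then \eqref{B} with $h=0$ has a weak solution such that
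\begin{equation}\label{energy}
\int_{T^3}|v|^2(x,t)\,dx=e(t)\qquad\text{for all }t\in[0,1]
\end{equation}
and $\theta=\theta_0$. In particular, $\|\theta-\theta_0\|_0<4M$ for every $M>0$. The pressure is periodic if $\bar\theta_0=0$.
\end{theorem}

In \cite[Theorem 1.1]{TZ} the bound $\|\theta-\theta_0\|_0<4M$ is obtained for some $M=M(e)$. The same construction allows a heat source.

\begin{theorem}\label{t:2}
Let $e:[0,1]\to(0,\infty)$ be smooth and let $h=a(t)b(x_3)\in\Xi$. Then \eqref{B} has a weak solution satisfying \eqref{energy}. The pressure is periodic if $\bar b=0$.
\end{theorem}

\begin{remark}\label{r:mean}
The iteration in \cite{TZ} starts from the pressure $\int_0^{x_3}\theta_0$, which is periodic only if $\bar\theta_0=0$. If a periodic pressure is required for arbitrary $\theta_0$, apply Theorem \ref{t:1} to $\theta_0-\bar\theta_0$. This gives $\|\theta-\theta_0\|_0=|\bar\theta_0|$, which is optimal up to an additive constant depending only on $e$.

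Indeed, consider any weak solution with periodic pressure satisfying \eqref{energy}. Testing with functions of $t$, and using the Cauchy--Schwarz inequality, we get
\[
\frac{d}{dt}\bar v_3=\bar\theta,\qquad \frac{d}{dt}\bar\theta=\bar h,\qquad
|\bar v_3|\le K:=(2\pi)^{-3/2}\max\sqrt e .
\]
If $h=0$, then $|\bar\theta|\le2K$, and so $\|\theta-\theta_0\|_0\ge|\bar\theta_0|-2K$. If $h$ is a constant, then $|h|=4|\bar v_3(0)-2\bar v_3(\frac12)+\bar v_3(1)|\le16K$. Thus, without the hydrostatic term, both the bound with $M=M(e)$ and the existence statement of Theorem \ref{t:2} would be false for data with large mean.
\end{remark}

The third theorem of \cite{TZ} says that buoyancy can create a large oscillation of the velocity from a small initial velocity.

\begin{theorem}\label{t:3}
For all $M,\Lambda>0$, the system \eqref{B} with $h=0$ has a weak solution with periodic pressure such that
\begin{gather*}
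\|v(\cdot,0)\|_0\le4M,\qquad \int_0^1\!\!\int_{T^3}\theta^2\,dx\,dt\ge\Lambda^2,\\
\sup_{x}|v(x,t)|\ge\Lambda,\qquad \inf_{x}|v(x,t)|\le4M\qquad\text{for all }t\in[\tfrac12,1].
\end{gather*}
\end{theorem}

We close the introduction with the ideas of the proof and their sources. A horizontal flow does not disturb a stratified temperature. Theorems \ref{t:1} and \ref{t:2} therefore reduce to the construction of a continuous planar Euler flow with prescribed energy. Such a flow is provided by \cite{CDS}, but that result contains the whole difficulty and we do not use it. We construct the flow directly, and it has zero pressure. In particular, the case $\theta_0=0$ reproves the existence theorems of \cite{DS13,CDS}.

Several ingredients are known. Removing one rank-one part of the error at a time goes back to Nash \cite{Na}. It was brought to fluid equations by Isett and Vicol \cite{IV} and is used in \cite{TZ}. The partition of unity in the velocity, with waves travelling at constant speeds, comes from \cite{DS13}. Giving these waves one direction and different frequencies comes from \cite{TZ}. Potentials for the linear part of the Euler equations were used for bounded solutions in \cite{DS09,DS10}, and our second potential is the classical Airy stress function. The way it absorbs the oscillating terms parallels the corrugation step of Lewicka and Pakzad for the Monge--Amp\`ere equation \cite{LP}, who also noted a link with steady Euler flows.

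The simplification comes from generating both the velocity perturbation and its momentum flux from the potentials. The equations and the energy constraint then hold identically, and only the pointwise formula \eqref{key} has to be estimated.

\section{Proof of the main results and plan of the paper}

Put $Q=T^2\times[0,1]$. Vectors and matrices carry the Euclidean norm. Let
\[
\xi_k=(1,k),\qquad k\in\{-1,0,1\}.
\]
Every symmetric $2\times2$ matrix $R$ can be written uniquely as
\begin{equation}\label{dec}
R=\sum_{k}\rho_k(R)\,\xi_k\otimes\xi_k,\qquad
\rho_0(R)=R_{11}-R_{22},\quad \rho_{\pm1}(R)=\tfrac12(R_{22}\pm R_{12}).
\end{equation}
The maps $\rho_k$ are linear, and $|\rho_k(R)|\le2|R|$. From now on the function $e$ is fixed.

\begin{definition}
A \emph{subsolution} is a pair $(u,R)$, consisting of a smooth vector field $u:Q\to\R^2$ and a smooth field $R$ of symmetric $2\times 2$ matrices on $Q$, such that
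\begin{equation}\label{sub}
\begin{gathered}
\partial_tu+\dv(u\otimes u+R)=0,\qquad \dv u=0,\\
\int_{T^2}\tr(u\otimes u+R)\,dx=\frac{e(t)}{2\pi}\qquad\text{for all }t\in[0,1].
\end{gathered}
\end{equation}
\end{definition}

The iteration is contained in the following proposition.

\begin{proposition}\label{p:it}
Let $\delta>0$, and let $(u,R)$ be a subsolution with $0<\rho_k(R)\le\delta$ on $Q$ for all $k$. Then there is a subsolution $(\tilde u,\tilde R)$ such that
\[
0<\rho_k(\tilde R)\le\frac\delta2\quad\text{on $Q$ for all }k,\qquad
\|\tilde u-u\|_0\le10\sqrt\delta .
\]
\end{proposition}

We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{t:1}]
Set
\[
\gamma(t)=\frac{e(t)}{5(2\pi)^3},\qquad u^{(0)}=0,\qquad
R^{(0)}=\gamma(t)\sum_k\xi_k\otimes\xi_k=\gamma(t)\begin{pmatrix}3&0\\0&2\end{pmatrix}.
\]
This is a subsolution with $0<\rho_k(R^{(0)})\le\delta_0:=\max\gamma$. Proposition \ref{p:it} gives subsolutions $(u^{(n)},R^{(n)})$ with
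\[
0<\rho_k(R^{(n)})\le2^{-n}\delta_0,\qquad
\|u^{(n+1)}-u^{(n)}\|_0\le10\sqrt{2^{-n}\delta_0}.
\]
Hence $R^{(n)}\to0$ uniformly, and $u^{(n)}$ converges uniformly to a continuous field $u$. Passing to the limit in \eqref{sub} gives
\begin{equation}\label{euler}
\partial_tu+\dv(u\otimes u)=0,\qquad \dv u=0,\qquad \int_{T^2}|u|^2\,dx=\frac{e(t)}{2\pi}.
\end{equation}
The first two identities hold in the sense of distributions, and the third holds for every $t$. Define
\[
v(x,t)=\big(u(x_1,x_2,t),0\big),\qquad \theta=\theta_0(x_3),\qquad p=\int_0^{x_3}\theta_0(z)\,dz .
\]
By \eqref{euler} we have $\partial_tv+\dv(v\otimes v)=0$, $\dv v=0$ and \eqref{energy}. Moreover $\nabla p=\theta e_3$. Since $v_3=0$ and $\theta$ does not depend on $x_1,x_2$, we also have $\dv(v\theta)=\theta\dv u=0$. Thus \eqref{B} holds with $h=0$. Finally, $p-\bar\theta_0x_3$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
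Take the same $v$, and put
\[
\theta(x_3,t)=b(x_3)\int_0^ta(r)\,dr,\qquad p=\int_0^{x_3}\theta(z,t)\,dz .
\]
Then $\nabla p=\theta e_3$ and $\dv(v\theta)=0$ as before, and $\partial_t\theta=h$. The function $p-\bar\theta(t)x_3$ is periodic, and $\bar\theta=0$ if $\bar b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
No iteration is needed. The shear flow
\[
v=2\Lambda t\sin x_1\,e_3,\qquad \theta=2\Lambda\sin x_1,\qquad p=0
\]
is a smooth solution of \eqref{B} with $h=0$; it is used for the same purpose in \cite{MNY}. It satisfies $v(\cdot,0)=0$, $\sup_x|v|=2\Lambda t$, $\inf_x|v|=0$ and $\int_{T^3}\theta^2\,dx=16\pi^3\Lambda^2$.
\end{proof}

\subsection{Outline of the proof of the proposition}
In Section \ref{s:pre} we show that any two smooth functions $f,g$ transform a subsolution into another one. In Section \ref{s:step} we choose them so as to subtract a given term $A^2\xi_k\otimes\xi_k$ from $R$, up to an arbitrarily small error. In Section \ref{s:end} we do this once for each of the three values of $k$.

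\section{Preliminaries}\label{s:pre}

For $f,g\in C^\infty(Q)$ define
\begin{equation}\label{pot}
w=(\partial_{22}f,\,-\partial_{12}f),\qquad
S=\begin{pmatrix}
\partial_{22}g&-\partial_{12}g-\partial_{2t}f\\
-\partial_{12}g-\partial_{2t}f&\partial_{11}g+2\partial_{1t}f
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{l:pot}
If $(u,R)$ is a subsolution, then so is
\begin{equation}\label{new}
\tilde u=u+w,\qquad \tilde R=R+S-u\otimes w-w\otimes u-w\otimes w .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{pot} gives $\dv w=0$ and
\[
\dv S=(-\partial_{22t}f,\ \partial_{12t}f)=-\partial_tw .
\]
Each entry of $S$ is a sum of spatial derivatives of periodic functions, so $\int_{T^2}S\,dx=0$. Since $\tilde u\otimes\tilde u+\tilde R=u\otimes u+R+S$, all three conditions in \eqref{sub} are preserved.
\end{proof}

\section{The construction of the perturbation}\label{s:step}

This section proves the following lemma, in which $R$ is not assumed to be positive.

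\begin{lemma}\label{l:step}
Let $(u,R)$ be a subsolution, $k\in\{-1,0,1\}$, $A\in C^\infty(Q)$ and $\varepsilon>0$. Then there is a subsolution $(\tilde u,\tilde R)$ with
\[
\|\tilde u-u\|_0\le3\|A\|_0+\varepsilon,\qquad
\|\tilde R-R+A^2\xi_k\otimes\xi_k\|_0\le\varepsilon .
\]
\end{lemma}

Put
\[
\xi=\xi_k,\qquad s=u_2-ku_1,\qquad B=\begin{pmatrix}0&1\\1&2k\end{pmatrix}.
\]
Then $|\xi|\le\sqrt2$ and $|B|\le3$. Since $u=u_1\xi+(0,s)$, we have
\begin{equation}\label{alg}
u\otimes\xi+\xi\otimes u=2u_1\,\xi\otimes\xi+sB .
\end{equation}

\subsection{The main wave $W$}
Fix $\alpha\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\alpha(r-n)^2=1$ for all $r\in\R$. For a parameter $\mu>0$ and for integers $n\ge1$ set
\[
c_n=\min_Qs+\frac{n-1}{\mu},\qquad \alpha_n=\alpha\big(\mu(s-c_n)\big)\in C^\infty(Q).
\]
Only finitely many $\alpha_n$ are not identically zero, and at most two of them are nonzero at any point. The omitted terms with $n\le0$ would vanish on $Q$. Therefore
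\begin{equation}\label{part}
\sum_n\alpha_n^2=1,\qquad \sum_n|\alpha_n|\le\sqrt2,\qquad
|s-c_n|\le\frac1\mu\quad\text{where }\alpha_n\ne0 .
\end{equation}
For $(x,t)\in Q$ and two further variables $y,\tau\in\R$ define
\[
W_n=\sqrt2\,A(x,t)\,\alpha_n(x,t)\cos\big(n(y-c_n\tau)\big),\qquad W=\sum_nW_n .
\]
By \eqref{part},
\begin{equation}\label{size}
|W|\le\sum_n|W_n|\le2\|A\|_0 .
\end{equation}

\subsection{The potentials $f$ and $g$}
Let $F=-\sum_nn^{-2}W_n$. Then
\begin{equation}\label{F}
F_{yy}=W,\qquad F_{y\tau}=-\sum_nc_nW_n .
\end{equation}
Next consider $H=W^2+2u_1W-A^2$. The non-oscillating parts of the squares $W_n^2$ add up to $A^2\sum_n\alpha_n^2=A^2$. For $n\neq m$, the product $W_nW_m$ contains only the nonzero frequencies $n\pm m$ in $y$. Hence $H$ is a finite sum
\[
H=\sum_jH_j(x,t)\cos(m_jy-\omega_j\tau),\qquad
H_j\in C^\infty(Q),\quad m_j\in\Z\setminus\{0\},\quad \omega_j\in\R .
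\]
The function $G=-\sum_jm_j^{-2}H_j(x,t)\cos(m_jy-\omega_j\tau)$ then satisfies
\begin{equation}\label{G}
G_{yy}=W^2+2u_1W-A^2 .
\end{equation}
For a positive integer $\lambda$ define
\begin{align*}
f(x,t)&=\lambda^{-2}F\big(x,t,\lambda(x_2-kx_1),\lambda t\big),\\
g(x,t)&=\lambda^{-2}G\big(x,t,\lambda(x_2-kx_1),\lambda t\big).
\end{align*}
These functions are smooth and periodic in $x$. By Lemma \ref{l:pot}, the pair $(\tilde u,\tilde R)$ given by \eqref{pot} and \eqref{new} is a subsolution.

\subsection{Estimates on $\tilde u$ and $\tilde R$}
From now on all profiles are evaluated at $y=\lambda(x_2-kx_1)$ and $\tau=\lambda t$. We write $O(\lambda^{-1})$ for a term bounded on $Q$ by $C/\lambda$, where $C$ may depend on $u$, $A$ and $\mu$, but not on $\lambda$.

The functions $F$ and $G$ do not depend on $\lambda$, and each of their derivatives is bounded on $Q\times\R^2$. By the chain rule, a second derivative of $f$ or $g$ is therefore obtained, up to $O(\lambda^{-1})$, by replacing $(\partial_1,\partial_2,\partial_t)$ with $(-k\partial_y,\partial_y,\partial_\tau)$ acting on $F$ or $G$. Thus \eqref{pot} becomes
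\begin{equation}\label{wS}
w=W\xi+O(\lambda^{-1}),\qquad S=G_{yy}\,\xi\otimes\xi-F_{y\tau}B+O(\lambda^{-1}).
\end{equation}
By \eqref{alg},
\[
u\otimes w+w\otimes u+w\otimes w=(W^2+2u_1W)\,\xi\otimes\xi+sWB+O(\lambda^{-1}).
\]
Inserting these expressions in \eqref{new} and using \eqref{F} and \eqref{G}, we obtain
\begin{equation}\label{key}
\tilde R=R-A^2\,\xi\otimes\xi+\sum_n(c_n-s)W_n\,B+O(\lambda^{-1}).
\end{equation}
It now follows from \eqref{part}, \eqref{size}, \eqref{wS} and \eqref{key} that
\[
\|\tilde u-u\|_0\le2\sqrt2\,\|A\|_0+\frac C\lambda,\qquad
\|\tilde R-R+A^2\xi\otimes\xi\|_0\le\frac{6\|A\|_0}{\mu}+\frac C\lambda .
\]
Choose first $\mu$ so that $6\|A\|_0/\mu\le\varepsilon/2$, and then $\lambda$ so that $C/\lambda\le\varepsilon/2$. This proves Lemma \ref{l:step}.\qed

\section{Proof of Proposition \ref{p:it}}\label{s:end}

Since $\rho_k(R)>0$, the functions $A_k=\big(\frac34\rho_k(R)\big)^{1/2}$ are smooth, and $\|A_k\|_0\le\sqrt\delta$. As $Q$ is compact, we can choose $\varepsilon>0$ with
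\[
6\varepsilon<\tfrac14\min_k\min_Q\rho_k(R),\qquad 3\varepsilon\le\sqrt\delta .
\]
Apply Lemma \ref{l:step} three times in succession, for $k=-1,0,1$, with these fixed amplitudes $A_k$ and this $\varepsilon$. The resulting subsolution $(\tilde u,\tilde R)$ satisfies
\[
\|\tilde u-u\|_0\le9\sqrt\delta+3\varepsilon\le10\sqrt\delta .
\]
By \eqref{dec} we have $\sum_kA_k^2\,\xi_k\otimes\xi_k=\frac34R$, so $\|\tilde R-\frac14R\|_0\le3\varepsilon$. Hence, on $Q$ and for every $k$,
\[
\big|\rho_k(\tilde R)-\tfrac14\rho_k(R)\big|\le6\varepsilon<\tfrac14\rho_k(R).
\]
This gives $0<\rho_k(\tilde R)<\frac12\rho_k(R)\le\delta/2$, as required.\qed

\end{document}
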